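\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the half-normal distribution scheme\\ for generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wallner's half-normal scheme derives a limit distribution, a mean, a variance, and a local law from a square-root singularity of a bivariate generating function.
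We show that the first three follow in a few lines from a single substitution.
The local law is false as published, already for Banach's matchbox problem.
We find the missing term, prove the corrected law with error $\Oc(1/n)$ on the whole range, and determine exactly when the published version is true.
Finally, we apply this criterion to lattice paths.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A generating function $\sum f_{nk}z^nu^k$ with non-negative coefficients describes the distribution of a parameter $X_n$ on objects of size $n$.
An analytic scheme reads off the limit of this distribution from the singularities of the function.
The book~\cite[Chapter~IX]{FS} collects many schemes with Gaussian limits.
Other schemes lead to the Airy distribution~\cite{BFSS} or to the Rayleigh distribution~\cite{DS}.

Wallner~\cite[Theorem~2.1]{W} gave a scheme for the half-normal distribution $\Hc(\sigma)$, which is the law of $\sigma|N|$ for a standard normal variable $N$.
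His proof adapts the one of Drmota and Soria~\cite{DS} for the Rayleigh case, and refers to it for several steps.
It consists of three separate arguments: singularity analysis for mean and variance, a Hankel integral for the characteristic function, and a further contour integration for the local law.
We know of no other proof of the general scheme.
For generating functions of special shapes, half-normal limits have been obtained by the method of moments: see~\cite[Remark~2.5]{W} for an explicit family, Hwang, Chern, and Duh~\cite{HCD} for Eulerian recurrences, and Banderier, Kuba, and Wallner~\cite{BKW} for compositions $G(uH(z))M(z)$.

Our main observation is that no special shape is needed.
Suppose that the singularity is at $z=1$, and put
\[
	z=e^{-w^2},\qquad u=1+tw .
\]
Under the conditions of the scheme, $w^2f(z,u)$ is analytic at $w=t=0$, and for $w=0$ it is a geometric series in $t$.
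This gives all moments at once, with error terms.
The limit distribution, the mean, and the variance follow (Theorem~\ref{theo:main}).

The remaining assertion of~\cite[Theorem~2.1]{W} is the local law
\begin{equation}
	\label{eq:published}
	\PR(X_n=k)=\frac1\sigma\sqrt{\frac{2}{\pi n}}\,e^{-k^2/(2\sigma^2n)}+\Oc(kn^{-3/2})+\Oc(n^{-1})
\end{equation}
for $0\le k\le k_0\sqrt{n\log n}$, where $0<k_0<\sigma$.
This assertion is false in general.
In Banach's matchbox problem, as modelled in~\cite[Section~3.5]{W}, one has $\PR(X_n=0)=0$, whereas~\eqref{eq:published} predicts about $1/\sqrt{\pi n}$.
Theorem~\ref{theo:local} supplies the missing term, which matters only for $k=\Oc(\log n)$.
It also removes the term $\Oc(kn^{-3/2})$ and the upper bound on $k$.
Corollary~\ref{cor:iff} then proves~\eqref{eq:published} in every case in which it is true.

Several of our tools come from earlier work.
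Combining singularity analysis with moments is standard, and the link between moments and a scaling function is surveyed by Richard~\cite{R}.
For the local law we keep the idea of~\cite{DS,W} of isolating a pole in $u$.
We then integrate along two rays, as is usual for large powers~\cite{BFSS}, \cite[Theorem~IX.16]{FS}.
Lemma~\ref{lem:hartogs} is a form of the classical logarithmic convexity of domains of convergence; see Hartogs~\cite{Ha}.

\medskip
{\bf Plan of this article.}
Section~\ref{sec:halfnormal} contains the statements, their proofs, and a comparison with the original argument.
In Section~\ref{sec:paths} we examine the local law for returns to zero, for the height, and for Banach's matchbox problem.

\section{The half-normal theorem}
\label{sec:halfnormal}

Let $f(z,u)=\sum_{n,k\ge0}f_{nk}z^nu^k$ with $f_{nk}\ge0$ and $f_n:=\sum_kf_{nk}>0$, and define $X_n$ by $\PR(X_n=k)=f_{nk}/f_n$.
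We recall the hypothesis of~\cite{W}.

\medskip\noindent
\textbf{\textit{Hypothesis [H']:}}
The series $f(z,1)$ has radius of convergence $\rho>0$, and there are $\varepsilon,\delta>0$ with the following properties.
\begin{enumerate}
\item[(a)] There are functions $g$ and $h$, analytic for $|z-\rho|<\varepsilon$, $|u-1|<\varepsilon$, such that $g(\rho,1)=0$ and, in this domain cut along $z\in[\rho,\infty)$,
\begin{equation}
	\label{eq:decomp}
	\frac1{f(z,u)}=g(z,u)+h(z,u)\sqrt{1-z/\rho}.
\end{equation}
\item[(b)] Apart from $z=\rho$, the function $f$ has no singularity on the circle $|z|=\rho$.
\item[(c)] The function $f$ continues analytically to the region $|z|<\rho+\delta$, $z\notin[\rho,\infty)$, $|u|<1+\delta$, $|u-1|>\varepsilon/2$. \hfill$\lozenge$
\end{enumerate}

Condition~(b) concerns the bivariate function; the proof in~\cite{W} applies it to $f_u$, to $f_{uu}$, and for $u$ near $1$.
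We only use that $f$ is analytic at the points $(z,1)$ with $|z|=\rho$, $z\ne\rho$ (see also Remark~\ref{rem:b}).
Since~\eqref{eq:decomp} is a local representation, we take $\varepsilon<2$, so that the region in~(c) includes $u=0$.

\begin{theorem}[Half-normal limit theorem, Wallner]
	\label{theo:main}
	Assume {\rm[H']} together with
	\[
		g_z(\rho,1)\ne0,\qquad h_u(\rho,1)\ne0,\qquad h(\rho,1)=g_u(\rho,1)=g_{uu}(\rho,1)=0,
	\]
	and put $\sigma=\sqrt2\,\frac{|h_u(\rho,1)|}{\rho|g_z(\rho,1)|}$.
	Then $X_n/\sqrt n\stackrel{d}{\to}\Hc(\sigma)$, and each moment converges with error $\Oc(n^{-1/2})$.
	In particular,
	\[
		\E[X_n]=\sigma\sqrt{\frac{2n}{\pi}}+\Oc(1),\qquad
		\V[X_n]=\sigma^2\Big(1-\frac2\pi\Big)n+\Oc(\sqrt n).
	\]
\end{theorem}

We quote two textbook results.
\begin{itemize}
\item \emph{Transfer}~\cite{FO}, \cite[Chapter~VI]{FS}.
Let $\phi$ be analytic in a disc $|z|<R$, $R>1$, cut along $[1,R)$.
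If $\phi(z)=C(1-z)^{-\alpha}+\Oc(|1-z|^{1/2-\alpha})$ as $z\to1$, where $\alpha\ge1$, then $[z^n]\phi(z)=Cn^{\alpha-1}/\Gamma(\alpha)+\Oc(n^{\alpha-3/2})$.
\item \emph{Method of moments}~\cite[Theorems~30.1 and~30.2]{Bi}.
If all moments converge to those of a law with finite moment generating function, then the distributions converge to that law.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Rescaling $z$, we assume from now on that $\rho=1$.
Put
\[
	a=-g_z(1,1),\qquad b=-h_u(1,1),\qquad c=a/b,\qquad z=e^{-w^2}.
\]
The cut neighbourhood of $z=1$ corresponds to small $w$ with $\Re w>0$, and $\sqrt{1-z}=w+\Oc(w^3)$ extends analytically to $w=0$.
So the right-hand side of~\eqref{eq:decomp} is a function $D(w,u)$ that is analytic for small $w$ and $|u-1|<\varepsilon$.
The conditions on $g$ and $h$ say that
\begin{equation}
	\label{eq:D}
	D(w,1-v)=aw^2+bwv+(\text{terms of degree at least $3$ in $w$ and $v$}).
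\end{equation}
Hence $D(w,1+tw)/w^2=a-bt+\Oc(w)$ is analytic and non-zero at $w=t=0$.
Its reciprocal
\begin{equation}
	\label{eq:key}
	w^2f(z,1+tw)=\frac1{a-bt}+\Oc(w)
\end{equation}
is therefore analytic there too.
Comparing coefficients of $t^r$, we obtain
\[
	M_r(z):=\frac1{r!}\,\partial_u^rf(z,1)=\frac{1+\Oc(w)}{a\,c^r\,w^{r+2}}
	=\frac{1+\Oc(|1-z|^{1/2})}{a\,c^r\,(1-z)^{1+r/2}} .
\]

Letting $u\uparrow1$ shows that $M_r(z)=\sum_{n,k}\binom kr f_{nk}z^n$ for real $z<1$ close to $1$.
This series thus converges in the unit disc, and by~(a) and~(b) it continues to a larger cut disc.
Transfer gives
\begin{equation}
	\label{eq:moments}
	f_n\,\E\binom{X_n}{r}=\frac{n^{r/2}}{a\,c^r\,\Gamma(1+r/2)}\big(1+\Oc(n^{-1/2})\big).
\end{equation}
The case $r=0$ reads $f_n=1/a+\Oc(n^{-1/2})$.
The case $r=1$ then shows that $c>0$, so $\sigma=\sqrt2/c$.
As $x^r-r!\binom xr$ has degree less than $r$, we conclude that
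\[
	\E\Big[\Big(\frac{X_n}{\sqrt n}\Big)^r\Big]=\Big(\frac\sigma{\sqrt2}\Big)^r\frac{r!}{\Gamma(1+r/2)}+\Oc(n^{-1/2}).
\]
By the duplication formula, the main term equals $(\sigma\sqrt2)^r\,\Gamma(\frac{r+1}2)/\sqrt\pi$, the $r$-th moment of $\Hc(\sigma)$.
The method of moments gives the limit law, and $r=1,2$ give mean and variance.
\end{proof}

Condition~(c) has not been used so far.
Its purpose is to exclude periodicities in $k$, and it can do so only if $\varepsilon$ is small in the following sense:
\begin{equation}
	\label{eq:A}
	\text{$u=1$ is the only zero of $h(\rho,u)$ with $|u-1|<\varepsilon$.}\tag{A}
\end{equation}
Since $h_u(\rho,1)\ne0$, this is automatic if [H'] holds with arbitrarily small $\varepsilon$.
We shall see that it also holds whenever~\eqref{eq:published} does, and that it cannot be omitted (Example~\ref{ex:periodic}).

\begin{theorem}[Local law]
	\label{theo:local}
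	Under the assumptions of Theorem~\ref{theo:main} and~\eqref{eq:A}, the function
	\[
		q(u)=-\frac{h_u(\rho,1)}{h(\rho,u)}-\frac1{1-u}
	\]
	continues to a power series $\sum_kq_ku^k$ with radius of convergence greater than $1$.
	Uniformly for all $k\ge0$,
	\[
		\PR(X_n=k)=\frac1\sigma\sqrt{\frac2{\pi n}}\,\Big(e^{-k^2/(2\sigma^2n)}+q_k\Big)+\Oc(n^{-1}).
	\]
	In particular, \eqref{eq:published} holds for all $k\ge C\log n$, for some constant $C$.
\end{theorem}

We keep the notation of the previous proof and write $\varphi_k(z)=[u^k]f(z,u)$.
The aim of the next three lemmas is to describe $\varphi_k$ near $z=1$.
The first shows that non-negativity forces a factor $1-z$ in $g$.

\begin{lemma}
	\label{lem:factor}
	We have $D(0,u)=0$ for all $u$.
	Thus $E(w,u):=D(w,u)/w$ is analytic, and $E(0,u)=h(1,u)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, the function $D(tv,1-v)/v^2=bt+at^2+\Oc(v)$ is analytic at $t=v=0$.
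The implicit function theorem gives an analytic root $t(v)$ with $t(0)=0$.
So $w(v)=v\,t(v)$ satisfies $D(w(v),1-v)=0$, and it suffices to show that $w(v)\equiv0$.

Otherwise $w(v)\sim\kappa v^m$ with $\kappa\ne0$ and $m\ge2$.
As $\arg v$ runs through $(-\pi/2,\pi/2)$, the argument of $\kappa v^m$ covers an open interval of length at least $2\pi$.
Hence there is a small $v$ with $|1-v|<1$ and $|\arg w(v)|<\pi/4$.
This is a zero of $D$ with $|u|<1$ and $|z|<1$.
But there the series $f$ converges and $fD=1$, a contradiction.
\end{proof}

Condition~(c) gives no bound on $f$ as $z\to1$.
The following general fact provides one.

\begin{lemma}
	\label{lem:hartogs}
	Let $B$ be an open disc, and let $G(w,u)$ be analytic for $|w|<\eta$, $\Re w>0$, $u\in B$.
	If $G$ extends analytically to one point $(0,u_0)$ with $u_0\in B$, then it extends to a neighbourhood of $\{0\}\times K$ for every compact $K\subset B$.
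\end{lemma}

\begin{proof}
After a M\"obius map, $B$ is the unit disc and $u_0=0$.
Fix small $x,y>0$.
The Taylor series of $G$ at $(x,0)$ converges absolutely on the bidisc with radii $(x,1)$ and on the one with radii $(2x,y)$.
By H\"older's inequality it does so on the bidisc with radii $(2^\alpha x,y^\alpha)$, for each $0<\alpha<1$.
For small $\alpha$ this bidisc contains $\{0\}\times K$.
\end{proof}

\begin{lemma}
	\label{lem:pole}
	Assume~\eqref{eq:A}, and let $\theta=1/(1+\delta/2)$.
	Then $q$ continues analytically to $|u|\le1/\theta$, and there is an analytic function $U(w)=1+cw+\Oc(w^2)$ such that
	\[
		b\,w\,\varphi_k(z)=\big(1+\Oc(w)\big)\,U(w)^{-k}+q_k+\Oc(\theta^kw)
	\]
	for small $w$ with $\Re w>0$, uniformly in $k\ge0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, the linear part of $E$ at $(0,1)$ is $aw+b(1-u)$.
So $E(w,u)=0$ has an analytic root $u=U(w)=1+cw+\Oc(w^2)$.
Consider
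\[
	G(w,u)=(U(w)-u)\,w\,f(z,u).
\]
Its reciprocal $E(w,u)/(U(w)-u)$ is analytic.
For $w=0$ it equals $h(1,u)/(1-u)$, which has no zero by~\eqref{eq:A}.
Hence $G$ is analytic for small $w$ and $|u-1|<3\varepsilon/4$.
By~(c), it is also analytic for small $w$ with $\Re w>0$ and $|u|<1+\delta$, $|u-1|>\varepsilon/2$.
The two continuations agree, as their common domain is connected and contains an open set where the series $f$ converges.
By Lemma~\ref{lem:hartogs} with $u_0=1$, the function $G$ is analytic near $\{0\}\times\{|u|\le1/\theta\}$.
So is the difference quotient $R$ in
\[
	w\,f(z,u)=\frac{G(w,U(w))}{U(w)-u}+R(w,u),\qquad R(w,u)=\frac{G(w,u)-G(w,U(w))}{U(w)-u}.
\]
From $G(0,u)=(1-u)/h(1,u)$ we get $bG(0,1)=1$ and $bR(0,u)=q(u)$.
Now extract the coefficient of $u^k$, applying Cauchy's estimate on $|u|=1/\theta$ to $R(w,u)-R(0,u)=\Oc(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:local}]
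For $k>n^{3/4}$ the main term is $\Oc(n^{-1})$, and so is $\PR(X_n=k)\le n^{-3}\,\E[X_n^4]$.
Let therefore $k\le n^{3/4}$.

Fix a small $\eta>0$, and let $\gamma$ consist of the segments from $\eta e^{-i\pi/3}$ to $0$ and from $0$ to $\eta e^{i\pi/3}$.
On $\gamma$, both $cw$ and $\log U(w)=cw+\Oc(w^2)$ have real part at least $c|w|/3$.
Hence
\[
	U(w)^{-k}-e^{-ckw}=\Oc\big(k|w|^2e^{-ck|w|/3}\big)=\Oc(w),
\]
and Lemma~\ref{lem:pole} gives, uniformly in $k$,
\begin{equation}
	\label{eq:onray}
	b\,w\,\varphi_k(z)=e^{-ckw}+q_k+\Oc(w)\qquad(w\in\gamma).
\end{equation}

By~(c), $\varphi_k$ is analytic in the cut disc $|z|<1+\delta$.
We apply Cauchy's formula to the image of $\gamma$ under $z=e^{-w^2}$, closed by the long arc of the circle $|z|=e^{\eta^2/2}$.
The contour may pass through $z=1$ because $\varphi_k(z)=\Oc(|1-z|^{-1/2})$.
On the arc, Cauchy's estimate on a small circle around $u=0$ gives $\varphi_k(z)=\Oc(L^k)$ for some constant $L$.
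So the arc contributes $\Oc(L^ke^{-n\eta^2/2})$, which is exponentially small.
The positive orientation traverses $\gamma$ backwards, and $dz/z=-2w\,dw$.
Thus
\[
	f_{nk}=\frac1{\pi i}\int_\gamma w\,\varphi_k(z)\,e^{nw^2}\,dw+\Oc(e^{-n\eta^2/4}).
\]

Insert~\eqref{eq:onray}.
Since $|e^{nw^2}|=e^{-n|w|^2/2}$ on $\gamma$, the term $\Oc(w)$ contributes $\Oc(n^{-1})$.
In the other two terms we extend the segments to infinity, at an exponentially small cost, and rotate them onto the imaginary axis.
This leaves the Gaussian integral
\[
	\frac1\pi\int_{-\infty}^{\infty}e^{-ny^2-ixy}\,dy=\frac{e^{-x^2/(4n)}}{\sqrt{\pi n}}
\]
with $x=ck$ and $x=0$, respectively.
Therefore
\begin{equation}
	\label{eq:fnk}
	f_{nk}=\frac{e^{-c^2k^2/(4n)}+q_k}{b\sqrt{\pi n}}+\Oc(n^{-1}).
\end{equation}
It remains to divide by $f_n=1/a+\Oc(n^{-1/2})$ and to recall that $a/b=c=\sqrt2/\sigma$.
The last claim follows from $q_k=\Oc(\theta^k)$.
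\end{proof}

We can now settle the status of the published local law, without assuming~\eqref{eq:A}.

\begin{corollary}
	\label{cor:iff}
	Under the assumptions of Theorem~\ref{theo:main}, the law~\eqref{eq:published} holds if and only if $h(\rho,u)=h_u(\rho,1)(u-1)$.
	In that case it holds for all $k\ge0$ with error $\Oc(n^{-1})$.
\end{corollary}

\begin{proof}
If $h(\rho,u)$ has this form, then~\eqref{eq:A} holds and $q=0$, so Theorem~\ref{theo:local} applies.

Conversely, \eqref{eq:published} implies $b\,f_{nk}\sim1/\sqrt{\pi n}\sim[z^n](1-z)^{-1/2}$ for each fixed $k$.
Hence $w\varphi_k(z)\to1/b$ as $w\downarrow0$.
For real $u<1$ close to $1$, Lemma~\ref{lem:factor} gives $\sum_kw\varphi_k(z)u^k\to1/h(1,u)$.
The terms are non-negative and the sum stays bounded for a slightly larger $u$, so we may pass to the limit termwise.
This yields $h(1,u)=b(1-u)$.
\end{proof}

Table~\ref{tab:compare} compares the two approaches.
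The proof of Theorem~\ref{theo:main} takes the place of the opening step of~\cite{W}, the computation of mean and variance.
It makes the whole analysis of the characteristic function unnecessary.
In the local law, the contour depends on neither $n$ nor $k$, and the single estimate~\eqref{eq:onray} accounts for the error term.

\begin{table}[ht]
\centering
\begin{tabular}{lp{0.42\textwidth}p{0.25\textwidth}}
	\toprule
	& Proof in \cite{W}, following \cite{DS} & Present proof\\
	\midrule
	Mean, variance & expansions of $f$, $f_u$, and $f_{uu}$ & Equation~\eqref{eq:key}\\[1mm]
	Limit law & Hankel representation of the half-normal characteristic function; estimates on a contour depending on $n$ & Equation~\eqref{eq:key}\\[1mm]
	Local law & pole in $u$, then the contour estimates of~\cite{DS} & pole in $u$, then one Gaussian integral\\
	\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}
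\label{tab:compare}
\end{table}

Lemma~\ref{lem:pole} also explains what~\eqref{eq:published} misses.
What remains of $\varphi_k$ after removing the pole is exponentially small in $k$.
However, it still carries the factor $1/w\sim(1-z)^{-1/2}$, so for fixed $k$ it can be as large as the main term.

\begin{example}
	\label{ex:periodic}
	To see that~\eqref{eq:A} is needed, fix $\varepsilon$ and take $\vartheta=2\pi/m<\varepsilon/2$ with $m$ an integer.
	Put $s=\sqrt{1-z}$, $x=u(1-s)$, and
	\[
		f(z,u)=\frac1{s(1-x)(1-2x\cos\vartheta+x^2)}
		=\frac1s\sum_{k\ge0}\frac{\cos\frac\vartheta2-\cos\frac{(2k+3)\vartheta}2}{2\sin\frac\vartheta2\,\sin\vartheta}\,x^k .
	\]
	The coefficients are non-negative, and $1/f$ is a polynomial in $s$ and $u$ with an expansion of the form~\eqref{eq:D}.
	For $|z|\le1$ and $z\ne1$ we have $|1-s|<1$, so~(b) and~(c) follow by compactness.
	Thus Theorem~\ref{theo:main} applies, but $\PR(X_n=k)=0$ whenever $m$ divides $k+1$.
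\end{example}

\begin{remark}
	\label{rem:b}
	If~\eqref{eq:A} holds, both theorems remain true without condition~(b).
	Indeed, the lemmas do not use~(b), and $a,b>0$ follows from the positivity of $D(w,1)$ and of $E(w,u)$ for $w>0$ and $u<1$.
	For small $\eta$, the derivation of~\eqref{eq:onray} gives the error $\Oc(|w|e^{-ck|w|/4})$ in the whole sector $|\arg w|\le\pi/3$, $|w|\le\eta$.
	Replace the tip of $\gamma$ by the arc $|w|=n^{-1/2}$ of this sector.
	Then the error in~\eqref{eq:fnk} becomes $\Oc(n^{-1}e^{-ck/(4\sqrt n)})$ for $k\le n^{3/4}$.
	For larger $k$, non-negativity gives $f_{nk}\le e\,\varphi_k(e^{-1/n})=\Oc(\sqrt n\,e^{-ck/(4\sqrt n)})$.
	Summing over $k$ yields
	\[
		\sum_kk^rf_{nk}=\frac1{b\sqrt{\pi n}}\int_0^\infty x^re^{-c^2x^2/(4n)}\,dx+\Oc(n^{(r-1)/2}).
	\]
	This is equivalent to~\eqref{eq:moments}, the only place where~(b) was used.
\end{remark}

\section{Applications to lattice paths}
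\label{sec:paths}

We revisit three applications from~\cite[Section~3]{W}.
Their limit distributions, means, and variances are unaffected by the correction, so we only discuss the local law.
In the first two we consider aperiodic walks with step polynomial $P(u)$, largest step $d$, and drift $P'(1)=0$, so that $\rho=1/P(1)$.
For these two we take the generating functions and the validity of [H'] from~\cite{W}.

\subsection{Returns to zero}

Let $B(z)$ be the generating function of bridges.
By~\cite[Section~3.2]{W}, marking the returns to zero gives
\[
	\frac1{f(z,u)}=(1-zP(1))\big(u+(1-u)B(z)\big).
\]
This is of degree one in $u$, hence so is $h(\rho,u)$.
By Corollary~\ref{cor:iff}, the law~\eqref{eq:published} is correct here, and it holds for all $k\ge0$ with error $\Oc(n^{-1})$.

\subsection{Height}

Let $v_1(z),\dots,v_d(z)$ be the large roots of $1-zP(u)=0$.
By~\cite[Section~3.3]{W}, when $u$ marks the height, $1/f(z,u)$ is the product of $\prod_{\ell=1}^d(u-v_\ell(z))$ and a function of $z$ alone.
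By Lemma~\ref{lem:factor}, $h(\rho,u)$ is then a non-zero multiple of $\prod_{\ell=1}^d(u-v_\ell(\rho))$, a polynomial of degree $d$.
So~\eqref{eq:published} holds if $d=1$, as for Motzkin walks, and fails for every $d\ge2$.

\subsection{Banach's matchbox problem}

Let $p(u)$ be a probability generating function that is analytic for $|u|<2$, and consider
\[
	f(z,u)=\frac{p(u)}{\sqrt{1-z}\,\big(1-u(1-\sqrt{1-z})\big)} .
\]
Here $\rho=1$, $g(z,u)=u(1-z)/p(u)$, and $h(z,u)=(1-u)/p(u)$.
In the closed unit bidisc, the second factor of the denominator vanishes only at $(1,1)$.
By compactness, [H'] holds for every small $\varepsilon$.
Both theorems apply, with
\[
	\sigma=\sqrt2,\qquad q(u)=\frac{p(u)-1}{1-u}.
\]
For $p(u)=u$, the function $zf(z,u)$ is the matchbox generating function of~\cite[Section~3.5]{W}.
We find $q_0=-1$ and $q_k=0$ for $k\ge1$.
This agrees with $\PR(X_n=0)=0$, which is evident from the factor $u$ and contradicts~\eqref{eq:published}.

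For $p(u)=1/(2-u)$ we find $q_k=-2^{-k-1}$.
So the logarithmic threshold in Theorem~\ref{theo:local} is of the right order.

\begin{thebibliography}{10}

\bibitem{BFSS}
C.~Banderier, P.~Flajolet, G.~Schaeffer, and M.~Soria.
Random maps, coalescing saddles, singularity analysis, and Airy phenomena.
\emph{Random Structures Algorithms}, 19:194--246, 2001.

\bibitem{BKW}
C.~Banderier, M.~Kuba, and M.~Wallner.
Phase transitions of composition schemes: Mittag-Leffler and mixed Poisson distributions.
\emph{Ann. Appl. Probab.}, 34, 2024. arXiv:2103.03751.

\bibitem{Bi}
P.~Billingsley.
\emph{Probability and Measure}.
Wiley, third edition, 1995.

\bibitem{DS}
M.~Drmota and M.~Soria.
Images and preimages in random mappings.
\emph{SIAM J. Discrete Math.}, 10:246--269, 1997.

\bibitem{FO}
P.~Flajolet and A.~Odlyzko.
Singularity analysis of generating functions.
\emph{SIAM J. Discrete Math.}, 3:216--240, 1990.

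\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{Ha}
F.~Hartogs.
Zur Theorie der analytischen Funktionen mehrerer unabh\"angiger Ver\"anderlichen, insbesondere \"uber die Darstellung derselben durch Reihen, welche nach Potenzen einer Ver\"anderlichen fortschreiten.
\emph{Math. Ann.}, 62:1--88, 1906.

\bibitem{HCD}
H.-K.~Hwang, H.-H.~Chern, and G.-H.~Duh.
An asymptotic distribution theory for Eulerian recurrences with applications.
\emph{Adv. in Appl. Math.}, 112, 2020. arXiv:1807.01412.

\bibitem{R}
C.~Richard.
Limit distributions and scaling functions.
arXiv:0704.0716, 2007.

\bibitem{W}
M.~Wallner.
A half-normal distribution scheme for generating functions.
\emph{European J. Combin.}, 87:103138, 2020. arXiv:1610.00541.

\end{thebibliography}

\end{document}
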